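\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lk}{\operatorname{link}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Hull}{\operatorname{Hull}}

\title[Acylindrically Arboreal Groups]{Short Proofs of Two Classifications of Acylindrically Arboreal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Cohen's classification of the graph products of groups that act acylindrically and non-elementarily on a tree. The proof allows arbitrary vertex groups, and uses only the defining presentation and elementary Bass--Serre theory. We then shorten the proof of Cohen's classification for hyperbolic $3$-manifold groups, using the same lemma on normalisers.
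\end{abstract}
\maketitle

\section{Introduction}
Acylindrical actions on trees go back to Sela's work on accessibility \cite{Sela}. We use the version due to Weidmann \cite{Weidmann}, which allows for torsion.

\begin{definition}\label{def:kc}
Given integers $k\geq 0$ and $C\geq 1$, an action of a group on a simplicial tree is \emph{$(k,C)$-acylindrical} if no geodesic path with $k$ edges is fixed pointwise by more than $C$ elements. It is \emph{acylindrical} if this holds for some $k$ and $C$.
\end{definition}

On trees this is equivalent to the coarse condition of Bowditch \cite{Bowditch08} that underlies the theory of acylindrically hyperbolic groups \cite{Osin} (see Lemma~\ref{lem:bowditch}). An action is \emph{non-elementary} if there are infinitely many pairwise independent loxodromic elements. The following term was introduced by Cohen \cite{Cohen}.

\begin{definition}
A group is \emph{acylindrically arboreal} if it has an action on a tree that is both acylindrical and non-elementary.
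\end{definition}

Minasyan and Osin \cite{MO} studied the acylindrical hyperbolicity of graph products and of $3$-manifold groups, and Cohen considered acylindrical arboreality in the same two settings. Call two distinct vertices in the defining graph of a graph product \emph{separated} if they are not adjacent and the vertex groups of their common neighbours generate a finite group. Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.3]{Cohen}}]\label{thm:GP}
Let $\Gamma$ be a finite simple graph with $\diam(\Gamma)\geq 2$, and let $G$ be a graph product of non-trivial groups over $\Gamma$. The following are equivalent.
\begin{enumerate}
\item The group $G$ is acylindrically arboreal.
\item Some pair of vertices of $\Gamma$ is separated, and $G$ is not virtually cyclic.
\end{enumerate}
\end{theorem}

The condition on the diameter says only that $\Gamma$ is not complete. The vertex groups need not be finitely generated or even countable. The one earlier proof that we know of is that of \cite{Cohen}, and ours differs from it as follows.

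\begin{itemize}
\item \textbf{\textit{Constructing an action:}} We use Cohen's splitting and obtain the same constants. In \cite{Cohen} the stabilisers of paths are bounded using Green's normal form \cite{Green}, together with results of Antol\'in and Minasyan \cite{AM} on conjugating elements and on intersections of parabolic subgroups. The later version for Artin groups \cite{CohenArtin} relies on parabolic intersections and ribbons. We instead note that a path with three edges has two vertices of each type, and apply one retraction.
\item \textbf{\textit{Ruling out an action:}} The argument in \cite{Cohen} divides into cases according to the induced paths of $\Gamma$ and the finiteness of the vertex groups, and appeals to Osin's theorems on acylindrical actions on hyperbolic spaces. We replace the cases and these theorems by repeated use of one observation: \emph{if an infinite subgroup fixes a vertex, then so does its normaliser}.
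\end{itemize}

This observation also shortens the proof of the second main theorem of \cite{Cohen}. We call a surface in a $3$-manifold \emph{essential} if it is closed, connected, embedded, $2$-sided, incompressible and not isotopic to a boundary component.

\begin{theorem}[{\cite[Section~4]{Cohen}}]\label{thm:mfd}
For a compact orientable hyperbolic $3$-manifold $M$ whose boundary is a possibly empty union of tori, the following are equivalent.
\begin{enumerate}
\item The group $\pi_1(M)$ is acylindrically arboreal.
\item Some essential surface in $M$ has geometrically finite fundamental group.
\end{enumerate}
\end{theorem}

Here, like Cohen, we quote the construction of surfaces from splittings and the subgroup tameness theorem. We do not need the classification of splittings over virtual fibre subgroups carried out in \cite{Cohen}, nor the theorems of Stallings and Scott and the theory of $I$-bundles on which it rests. We also avoid relative hyperbolicity and the height theorem of Hruska and Wise \cite{HW}.

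The individual tools are not new, and the simplification comes from the way they are combined. Both steps of Lemma~\ref{lem:full} are used for even Artin groups by Antol\'in and Foniqi \cite[proofs of Lemmas~3.3 and~3.6]{AF}. Groves and Hull \cite{GH} apply Helly's property to commuting elliptic generators of right angled Artin groups. Lemmas~\ref{lem:normaliser} and~\ref{lem:axis} and Corollary~\ref{cor:product} are elementary cases of \cite[Theorem~1.1 and Section~7]{Osin}; compare also \cite[Section~5.3]{GL}. Our argument with convex hulls is in the spirit of the work of Gitik, Mitra, Rips and Sageev \cite{GMRS}.

\section{Preliminaries}
\subsection{Groups Acting on Trees}
Actions on trees are simplicial and, after subdividing if necessary, without inversions. A subgroup or element is \emph{elliptic} if it fixes a vertex. We assume the definition of the Bass--Serre tree and the following basic facts \cite[Chapter~I]{Serre}.
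\begin{itemize}
\item The fixed set $\Fix(H)$ of an elliptic subgroup $H$ is a subtree. A subgroup with a bounded orbit is elliptic.
\item An element that is not elliptic is \emph{loxodromic}: it translates along a unique line, its \emph{axis}. This line is also the axis of its non-trivial powers, and is preserved by its centraliser.
\item Finitely many subtrees that meet pairwise have a common vertex (\emph{Helly's property}).
\item An HNN extension, or an amalgam whose edge group is proper in both factors, contains an element that is loxodromic on its Bass--Serre tree.
\end{itemize}
Two loxodromic elements are \emph{independent} if their axes have no ray in common. Abelian and virtually cyclic groups have no non-elementary actions, since all their loxodromic elements have the same axis.

\subsection{Acylindrical Actions}
In the next three statements $G$ acts $(k,C)$-acylindrically on a tree $T$.

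\begin{lemma}\label{lem:normaliser}
The normaliser of an infinite elliptic subgroup $H\leq G$ is elliptic.
\end{lemma}
\begin{proof}
As $H$ is infinite, the subtree $\Fix(H)$ has diameter less than $k$. The normaliser preserves this subtree, so has a bounded orbit.
\end{proof}

\begin{lemma}\label{lem:axis}
Suppose that $g\in G$ is loxodromic with axis $\ell$.
\begin{enumerate}
\item The subgroup $\langle g\rangle$ has finite index in the setwise stabiliser of $\ell$.
\item If $G$ is not virtually cyclic then the action is non-elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
The stabiliser of $\ell$ maps to $\operatorname{Aut}(\ell)\cong D_\infty$ with kernel of order at most $C$, and the image of $\langle g\rangle$ has finite index in $D_\infty$. This proves (1).

If $G$ is not virtually cyclic then by (1) the line $\ell$ has infinitely many translates, each the axis of a conjugate of $g$. It suffices to show that two conjugates $g_1,g_2$ whose axes share a ray have the same axis. After inverting them if necessary, both translate this ray into itself by the same distance. The elements $g_1^{-n}g_2^{n}$ with $n\geq0$ then fix the ray pointwise, so two of them are equal. Thus $g_1^m=g_2^m$ for some $m>0$, and the axes coincide.
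\end{proof}

\begin{corollary}\label{cor:product}
Suppose that $H\times L\leq G$, where $H$ contains an element $g$ of infinite order and $L$ is infinite. Then $H\times L$ is elliptic.
\end{corollary}
\begin{proof}
If $g$ were loxodromic then $\langle g\rangle\times L$ would preserve its axis, contrary to Lemma~\ref{lem:axis}(1). So $\langle g\rangle$ is elliptic. Now apply Lemma~\ref{lem:normaliser} twice: $L$ normalises $\langle g\rangle$, and $H\times L$ normalises $L$.
\end{proof}

The last lemma of this section, which is essentially \cite[Lemma~4.2]{MO}, serves only to show that our results do not depend on which definition of acylindricity is taken. \emph{Bowditch's condition} asks that for each $\epsilon\geq0$ there be $R$ and $N$ such that, whenever $d(x,y)\geq R$, at most $N$ elements move both $x$ and $y$ by at most $\epsilon$.

\begin{lemma}\label{lem:bowditch}
An action on a tree is acylindrical if and only if it satisfies Bowditch's condition.
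\end{lemma}
\begin{proof}
For the if direction take $\epsilon=0$. Conversely, let the action be $(k,C)$-acylindrical. We may take $\epsilon$ to be an integer. If $d(x,y)\geq k+2\epsilon+2$ then $[x,y]$ contains a path $[p,q]$ with $k$ edges at distance more than $\epsilon$ from $x$ and $y$. Suppose that $g$ moves $x$ and $y$ by at most $\epsilon$. Since $[gx,gy]\subseteq[gx,x]\cup[x,y]\cup[y,gy]$, the vertex $gp$ lies on $[x,y]$. As $|d(x,gp)-d(x,p)|\leq\epsilon$, there are at most $2\epsilon+1$ possibilities for $gp$, and likewise for $gq$. Hence there are at most $(2\epsilon+1)^2C$ possibilities for $g$.
\end{proof}

\section{Graph Products of Groups}
Let $\Gamma$ be a finite simple graph with vertex set $V$, and let $(G_v)_{v\in V}$ be non-trivial groups. Their \emph{graph product} $G$ is obtained from their free product by making $G_u$ commute with $G_v$ whenever $u$ and $v$ are adjacent. We write $\lk(v)$ for the set of neighbours of $v$, and $\lk(u,v)=\lk(u)\cap\lk(v)$.

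\subsection{Full Subgroups}
For $X\subseteq V$, the \emph{full subgroup} $G_X$ is generated by the $G_v$ with $v\in X$. Killing the other vertex groups gives a left inverse to the natural map from the graph product over $X$ to $G$. So $G_X$ is the graph product over the subgraph induced by $X$, and there is a retraction $\rho_X\colon G\to G_X$ with $\rho_X(G_Y)=G_{X\cap Y}$ for all $Y\subseteq V$. If $V=X\cup Y$ and no edge joins $X\setminus Y$ to $Y\setminus X$, then comparing presentations gives
\begin{equation}\label{eq:split}
G=G_X*_{G_{X\cap Y}}G_Y.
\end{equation}

\begin{lemma}\label{lem:full}
Let $H\leq G$, let $v\in V$ and let $X,Y\subseteq V$.
\begin{enumerate}
\item If $H$ fixes two distinct left cosets of $G_{V\setminus\{v\}}$, then $H$ is conjugate into $G_{\lk(v)}$.
\item If $H$ is conjugate into $G_X$ and conjugate into $G_Y$, then it is conjugate into $G_{X\cap Y}$.
\end{enumerate}
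\end{lemma}
\begin{proof}
By \eqref{eq:split} we have $G=G_{V\setminus\{v\}}*_{G_{\lk(v)}}G_{\lk(v)\cup\{v\}}$. In (1) the group $H$ fixes two vertices of the Bass--Serre tree of this splitting, so it fixes an edge, as required. In (2) we may conjugate so that $H\leq G_X\cap gG_Yg^{-1}$ for some $g\in G$, and then
\[H=\rho_X(H)\leq\rho_X(g)\,G_{X\cap Y}\,\rho_X(g)^{-1}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GP}}
\begin{proof}
Assume first that $G$ is not virtually cyclic and that $a,b$ are separated, so that they are non-adjacent and $G_{\lk(a,b)}$ is finite. By \eqref{eq:split},
\[G=G_{V\setminus\{a\}}*_{G_{V\setminus\{a,b\}}}G_{V\setminus\{b\}}.\]
In the Bass--Serre tree, the four vertices of a geodesic path with three edges are two cosets of $G_{V\setminus\{a\}}$ and two cosets of $G_{V\setminus\{b\}}$. By Lemma~\ref{lem:full} the pointwise stabiliser of the path is conjugate into $G_{\lk(a)}$ and into $G_{\lk(b)}$, and hence into $G_{\lk(a,b)}$. The action is therefore $(3,|G_{\lk(a,b)}|)$-acylindrical. The retraction $\rho_{\{a,b\}}$ kills the edge group but neither $G_a$ nor $G_b$, so the edge group is proper in both factors. Thus there is a loxodromic element, and the action is non-elementary by Lemma~\ref{lem:axis}(2).

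\medskip
For the converse, recall that a virtually cyclic group has no non-elementary action. It remains to show that if no pair is separated then $G$ is elliptic in every acylindrical action on a tree. Fix such an action. For distinct non-adjacent vertices $u,v$, the full subgroup
\[(G_u*G_v)\times G_{\lk(u,v)}\]
is elliptic by Corollary~\ref{cor:product}: its first factor has an element of infinite order, and its second is infinite because $u,v$ are not separated.

Let $U$ be the set of vertices that belong to such a non-adjacent pair. The subtrees $\Fix(G_u)$ with $u\in U$ are then non-empty, and we claim that they meet pairwise. For non-adjacent $u,v$ we have just shown this. For adjacent $u,v$ the group $G_u$ commutes with $G_v$ and so preserves $\Fix(G_v)$. It therefore fixes the nearest point of $\Fix(G_v)$ to any vertex of $\Fix(G_u)$. By Helly's property, $G_U$ is elliptic.

Since $\Gamma$ is not complete, $G_U$ contains some $G_u*G_v$ and is infinite. Every vertex outside $U$ is adjacent to all other vertices, so $G_U$ is normal in $G$. By Lemma~\ref{lem:normaliser}, $G$ is elliptic.
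\end{proof}

\section{3-Manifold Groups}
Let $M$ be as in Theorem~\ref{thm:mfd}. We identify its interior with $\HH^3/G$, where $G=\pi_1(M)$ is a discrete torsion-free subgroup of $\operatorname{PSL}_2(\mathbb{C})$.

\subsection{Surfaces, Splittings and Geometric Finiteness}
We quote four standard results. For a non-abelian subgroup $H\leq G$, let $\Hull(H)\subseteq\HH^3$ be the convex hull of its limit set, which is an infinite set.
\begin{enumerate}
\item[(M1)] The manifold $M$ is irreducible and its incompressible tori are boundary parallel, so essential surfaces are orientable of genus at least two. They are $\pi_1$-injective by the loop theorem. If $G$ is non-abelian then $\HH^3/G$ has finite volume and the boundary tori of $M$ are $\pi_1$-injective. See \cite{AFW, Hempel}.
\item[(M2)] If $G$ acts on a tree with no fixed vertex, and the subgroup carried by each boundary component is elliptic, then $M$ contains an essential surface whose fundamental group fixes an edge. This is the construction of Stallings, Epstein and Waldhausen \cite[Proposition~2.3.1]{CS}.
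\item[(M3)] If $\HH^3/G$ has finite volume, then a finitely generated subgroup of $G$ is either geometrically finite or a virtual fibre subgroup, and in the second case its normaliser has finite index. This is the subgroup tameness theorem \cite{AFW}. We need it only for closed surface groups, where it follows from work of Thurston and Bonahon \cite{Bonahon}.
\item[(M4)] A non-abelian subgroup $H\leq G$ is geometrically finite if and only if, for all sufficiently small $\epsilon>0$, it acts cocompactly on
\[\{x\in\Hull(H)\mid d(x,hx)\geq\epsilon\text{ for all }h\in H\setminus\{1\}\}.\]
This is one of the usual equivalent definitions \cite{Bowditch93}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:mfd}}
\begin{proof}
Let $\Sigma$ be an essential surface with geometrically finite fundamental group. Call the components of its preimage in $\HH^3$ \emph{walls}, and the closures of the complementary regions \emph{chambers}. These are respectively the edges and vertices of the Bass--Serre tree $T$ obtained by cutting $M$ along $\Sigma$. The group $G$ permutes the walls transitively, and the stabiliser $H_W$ of a wall $W$ is conjugate to $\pi_1(\Sigma)$. As $\Sigma$ is compact, we may choose $\epsilon$ in (M4) so that every non-trivial element of $G$ moves every point of every wall by at least $\epsilon$.

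A compact set meets only finitely many walls, so by (M4) the set $\Hull(H_W)$ meets only finitely many $H_W$-orbits of walls. Being connected, it either lies inside one chamber or meets a wall of each chamber that it meets. So it meets only finitely many $H_W$-orbits of chambers. Since $H_W$ fixes the edge $W$, all these chambers lie within some distance $R\in\mathbb{N}$ of $W$ in $T$. By transitivity $R$ is independent of $W$.

Suppose that $1\neq g\in H_W\cap H_{W'}$. We claim that some chamber meets both $\Hull(H_W)$ and $\Hull(H_{W'})$. If $g$ has an axis in $\HH^3$ then this axis lies in both hulls. Otherwise $g$ is parabolic, and each hull contains a ray to its fixed point. Both hulls then enter the horoball $\{x\mid d(x,gx)<\epsilon\}$, which misses every wall and so lies in one chamber. This proves the claim, so $W$ and $W'$ are at distance at most $2R$ in $T$. The action is therefore $(2R+3,1)$-acylindrical.

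By (M1) the group $G$ is not virtually cyclic, so by Lemma~\ref{lem:axis}(2) we need only find an element that is loxodromic on $T$. One exists unless $\Sigma$ separates $M$ and $\pi_1(\Sigma)=\pi_1(M')$ for one of the two sides $M'$. In that case, as $\Sigma$ is aspherical, there is a retraction $r\colon M'\to\Sigma$. The other components of $\partial M'$ are tori, and these map with degree zero because $\Sigma$ has genus at least two. Hence $r_*[\partial M']=\pm[\Sigma]\neq0$, which is impossible as $[\partial M']=0$ in $H_2(M')$. Thus $G$ is acylindrically arboreal.

\medskip
Conversely, let $G$ act acylindrically and non-elementarily on a tree. Then $G$ is non-abelian, so its boundary subgroups are copies of $\Z^2$ by (M1), and they are elliptic by Corollary~\ref{cor:product}. By (M2) there is an essential surface $\Sigma$ with $\pi_1(\Sigma)$ elliptic. This group is infinite, so its normaliser is elliptic by Lemma~\ref{lem:normaliser}. As $G$ has no finite orbit, the normaliser has infinite index. By (M3), $\pi_1(\Sigma)$ is geometrically finite.
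\end{proof}

\begin{remark}
The proof of acylindricity in \cite{Cohen} takes $\pi_1(\Sigma)$ to have no parabolic elements, on the grounds that $\Sigma$ is closed. A closed surface can nevertheless carry accidental parabolics, as every essential surface in a hyperbolic alternating knot exterior does \cite{Menasco}. The horoball argument above covers this case.
\end{remark}

\end{document}
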